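# The τ weak magnetic dipole moment beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Standard Model (SM) prediction for the weak magnetic dipole moment of the τ lepton beyond one loop. The usual definition becomes infrared divergent at two loops, so we replace it with a finite ratio of form factors. For this ratio we derive all two-loop terms enhanced by $\ln(M_Z^2/m_\tau^2)$ or by $m_t^2/M_Z^2$. The logarithms follow from factorization at subleading power and require the one-loop weak corrections to collinear $Z\to\tau^+\tau^-\gamma$, which we compute. We find $-[2.056(33)+0.656(33)\,i]\times10^{-6}$. The imaginary part is 9% larger in magnitude than the best one-loop value. The spread between electroweak input choices shrinks by more than a factor of ten, and the estimated theory uncertainty is almost halved.

## 1 Introduction

The spin of a τ produced in $Z$ decay can be reconstructed from its decay products, which gives access to its weak dipole moments. The best direct measurement is that of ALEPH [1], and the Tera-$Z$ run of FCC-$ee$ has renewed interest in these observables [2, 3].

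The SM weak magnetic dipole moment (wMDM) was computed at one loop by Bernabéu, González-Sprinberg, Tung and Vidal [4]. Košnik, Polonsky and Smolkovič [2] recently confirmed that calculation and gave the first uncertainty analysis. With their errors added in quadrature, they obtain

$$\mu_\tau^w=-[2.076(61)+0.600(59)\,i]\times10^{-6}.\tag{1.1}$$

The error is dominated by the choice of electroweak scheme. Across five schemes the real part moves by $0.14\times10^{-6}$ and the imaginary part by $0.08\times10^{-6}$. They point out that only a two-loop calculation can reduce this ambiguity. To our knowledge no two-loop electroweak term has been computed, and the most recent studies [3] still use the one-loop value.

For the muon $g-2$, the two-loop electroweak correction is dominated by logarithms of light masses, and the terms quadratic in the top mass are also known [5, 6]. The logarithms cannot be carried over to the wMDM. They come from the running of local operators at vanishing momentum transfer, whereas at $q^2=M_Z^2$ the leptons are energetic and the relevant operators are nonlocal.

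In this work, we derive the corresponding enhanced terms at the $Z$ pole. We use the small-mass factorization of Refs. [7, 8] and the two-loop QED form factors of Ref. [9]. The new ingredients are the mixed QED–weak logarithms and the top-mass terms. This is not a complete two-loop calculation: terms with neither enhancement are only estimated.

The paper is organized as follows. Section 2 defines an infrared-finite wMDM. Section 3 derives the two-loop terms and checks them against known results. Section 4 gives the SM prediction, and we conclude in Section 5. The loop calculations are collected in Appendices A and B.

## 2 Weak multipole moments of the τ beyond one loop

We follow the conventions of Ref. [2]. The $CP$-even part of the on-shell $Z\tau\tau$ vertex is

$$e\,\bar u(p_1)\Big[\gamma^\mu F_1^w+\frac{i\sigma^{\mu\nu}q_\nu}{2m_\tau}F_2^w-\gamma^\mu\gamma_5\,a_\tau^w\Big]v(p_2),\qquad q=p_1+p_2,\quad q^2=M_Z^2,\tag{2.1}$$

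and $\mu_\tau^w=F_2^w$. The tree-level couplings are

$$g_L=\frac{2s_w^2-1}{2s_wc_w},\qquad g_R=\frac{s_w}{c_w},\qquad g_\nu=\frac1{2s_wc_w},\qquad g_{V,A}=\frac{g_L\pm g_R}{2}.\tag{2.2}$$

We abbreviate

$$x=\frac{m_\tau^2}{M_Z^2},\qquad y=\frac{M_W^2}{M_Z^2},\qquad L=\ln\frac1x,\qquad L_c=L-i\pi,\qquad \kappa=\frac{\alpha}{4\pi},\tag{2.3}$$

where $m_\tau$ is the pole mass and $\alpha$ is the $\overline{\rm MS}$ QED coupling at $M_Z$.

Virtual soft photons multiply every form factor in Eq. (2.1) by the same divergent factor [10]. In $d=4-2\epsilon$ dimensions, the two-loop $F_2^w$ therefore contains the one-loop result times $\kappa(2L_c-2)/\epsilon$. Hence $\mu_\tau^w$ is not finite beyond one loop. We define instead

$$\tilde\mu_\tau^w\equiv g_A\,\frac{F_2^w}{a_\tau^w},\tag{2.4}$$

with the constant $g_A$ evaluated at the effective leptonic mixing angle. The soft factor and the $Z$ wave-function factor cancel in this ratio. It equals $\mu_\tau^w$ at one loop, and normalized spin distributions depend only on such ratios. A similar cancellation for the electromagnetic form factor is used in Ref. [11].

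We also need the combinations

$$G_E=F_1^w+\frac{F_2^w}{4x},\qquad G_M=F_1^w+F_2^w,\qquad F_2^w=4x\,(G_E-G_M)\,[1+\mathcal O(x)].\tag{2.5}$$

A longitudinal $Z$, with polarization along $\eta=p_1-p_2$, has the helicity-flip amplitude $2m_\tau G_E\,\bar uv$. A transverse $Z$ couples through $G_M$ and $a_\tau^w$. From here on, all form factors are normalized as in Eq. (2.4).

## 3 Enhanced two-loop contributions

We work at leading order in $x$ and keep every two-loop term that grows with $L$ or with $m_t^2/M_Z^2$. The logarithms $\ln(m_t^2/M_Z^2)$ and $\ln(m_b^2/m_\tau^2)$ are counted as order one. Logarithms of lighter masses are absorbed in $\alpha$ and $G_F$.

### 3.1 Top-mass terms

First consider the region in which both loop momenta are of order $m_t$. An amplitude linear in $m_\tau$ has at most one τ Yukawa vertex, so at least one gauge boson must end on the τ line. This costs a factor $g^2$ relative to the one-loop result. Each top Yukawa coupling is compensated by a power of $1/m_t$, so this region is not enhanced.

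The $m_t^2$ terms thus come from top-loop subgraphs, which modify the scalar Lagrangian with at most two derivatives. In unitary gauge they shift the boson masses and the Higgs couplings. They leave the lepton gauge couplings and the $WWZ$ vertex unchanged. It therefore suffices to evaluate the one-loop diagrams in unitary gauge with $M_W$, $M_Z$ and $s_w$ independent:

$$s_w^2=\sin^2\theta_{\rm eff}^\ell,\qquad \kappa_W\equiv\frac{g^2s_w^2}{16\pi^2}=\frac{\sqrt2\,G_FM_W^2s_w^2}{4\pi^2},\qquad \rho=\frac{y}{c_w^2}.\tag{3.1}$$

The known one-loop result fixes each diagram separately:

- In the $Z$-exchange and $\nu\nu W$ diagrams, the longitudinal part of the boson propagator does not contribute to $F_2^w$ at $\mathcal O(x)$. These diagrams keep their Feynman-gauge values.
- The remaining charged-current terms make up the $WW\nu$ diagram. It equals its coupling factor times a function of $y$ alone.
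- The Higgs diagram involves the $hZZ$ and $h\tau\tau$ couplings. At fixed $G_F$ and $M_Z$, these are rescaled by $1-\frac52x_t$ and $1+\frac72x_t$, where $x_t=(\rho-1)/3$ [12]. The prefactor $\kappa_W/(s_w^2c_w^2)$ already contains a factor $\rho$, which leaves $1-2x_t$.

The weak contribution is then $x\,\kappa_Wf_w$, with

$$\begin{aligned}f_w={}&-2(g_L^3+g_R^3)J_2(1)+8g_Lg_Rg_VJ_1(1)-\frac{2g_V(1-2x_t)}{s_w^2c_w^2}H\\&-\frac{J_2(y)}{2s_w^3c_w}-\frac{c_wJ_3(y)}{2s_w^3}.\end{aligned}\tag{3.2}$$

The functions are given in Appendix A. For $\rho=1$ this is the result of Refs. [2, 4].

As a check, apply the same argument to the muon $g-2$. It multiplies the $Z$ diagram by $\rho$, which for $s_w^2\simeq1/4$ gives $-\frac53(\rho-1)$ in units of $G_Fm_\mu^2/(8\sqrt2\pi^2)$. This is the $m_t^2$ term of Ref. [5].

### 3.2 Effective Field Theory setup

Set $M_Z=1$ and let $p$ and $r$ be the light-like limits of $p_1$ and $p_2$, so that $2p\cdot r=1$. We write $\bar z=1-z$ and $\hat p=\gamma\cdot p$.

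At first order in $m_\tau/M_Z$, the factorized amplitude has two kinds of terms [7, 8]:

- **(a)** a hard vertex linear in the mass, with one lepton in each direction;
- **(b)** a massless hard vertex with an additional transverse photon, collinear to one lepton.

Operators with more collinear fields or transverse derivatives start at second order. The $W$, $Z$, Higgs and top propagators always belong to the hard vertex, so they do not alter this classification. Soft photons cancel in Eq. (2.4). The exchange of one soft lepton would require a hard $Z\to\gamma\gamma$ amplitude, which vanishes by the Landau–Yang theorem.

We choose the matching scale $\mu=M_Z$, so that the hard vertices contain no large logarithms.

**Term (a).** The collinear matrix element is the same as in the transverse amplitudes and cancels in the ratio. The hard coefficient is proportional to the running mass. Its only logarithm is therefore

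$$\frac{m(M_Z)}{m_\tau}=1-3\kappa L.\tag{3.3}$$

**Term (b).** Consider the massless amplitude for a longitudinal $Z\to\tau^-(\bar zp)\,\gamma(zp)\,\tau^+(r)$. Angular momentum allows one structure per chirality. Stripping the factor $e$ of the $Z$ coupling,

$$\mathcal M_\gamma=-2eQ_\tau\sum_{\chi=L,R}B_\chi(z)\,\bar u\,\hat\varepsilon P_\chi v,\tag{3.4}$$

where $\varepsilon$ is the conjugated transverse photon polarization. At tree level $B_\chi=g_\chi$.

We now absorb the photon on the $\tau^-$, working in the light-cone gauge $r\cdot A=0$. The numerator is

$$\bar u\,\gamma_\perp^\sigma(\bar z\hat p+m_\tau)\gamma_{\perp\sigma}v=2m_\tau z\,\bar uv.\tag{3.5}$$

The two propagators integrate to $\frac{i}{16\pi^2}\int_0^1dz\,\ln[\mu^2/(z^2m_\tau^2)]$. The $\tau^+$ leg gives the $CP$-conjugate term, which cancels the $\gamma_5$ part. Dividing by $2m_\tau\bar uv$, the logarithm in $G_E$ is

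$$\kappa L\,\langle B_L+B_R\rangle,\qquad \langle f\rangle\equiv\int_0^1dz\,2z\,f(z).\tag{3.6}$$

At one loop we write $B_\chi=g_\chi^{\rm eff}+\kappa_WK_\chi(z)$, where $g_\chi^{\rm eff}$ is the weak-corrected on-shell coupling of a transverse $Z$. Adding (a) and (b) gives

$$G_E-G_M=\frac{\kappa_Wf_w}{4}(1-3\kappa L)-\kappa L\,g_V^{\rm eff}+2\kappa\kappa_WL\,\delta,\qquad \delta\equiv\frac12\langle K_L+K_R\rangle.\tag{3.7}$$

The coefficient of $g_V^{\rm eff}$ is $-3+2=-1$. This reproduces the logarithm of the one-loop photon diagram, $F_2^w=-4\kappa xL_c\,g_V$. The integrals $\langle K_\chi\rangle$ converge at both endpoints, so the mixed terms contain no $L^2$.

### 3.3 Weak corrections to the collinear amplitude

In each remaining diagram, the lepton line emits and reabsorbs a vector boson $V$ with $w=M_V^2/M_Z^2$. The external $Z$ and the photon each attach either to the internal fermion ($f$) or to $V$. We label the resulting functions in that order:

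$$\begin{aligned}K_L&=g_L^3K_{ff}\big|_{w=1}+\frac1{2s_w^2}\Big[g_\nu K_{fV}+(g_L-g_\nu)K_{VV}\Big]_{w=y}+g_LK_\triangle,\\K_R&=g_R^3K_{ff}\big|_{w=1}-g_RK_\triangle.\end{aligned}\tag{3.8}$$

The term $K_\triangle$ comes from closed fermion triangles. All four functions are derived in Appendix B. Their moments are

$$\langle K_{ff}\rangle_{w=1}=3-\frac{4\pi^2}{3}+8\zeta_3+i\pi\Big(10-24\ln2+\frac{2\pi^2}3\Big)=-0.543-0.175\,i,\tag{3.9}$$

$$\langle K_{fV}\rangle_{w=y}=0.151-0.247\,i,\qquad \langle K_{VV}\rangle_{w=y}=-0.225,\tag{3.10}$$

$$\langle K_\triangle\rangle=-\frac{3-8s_w^2}{6s_w^2c_w^2}\Big(\frac72-\frac{\pi^2}3\Big).\tag{3.11}$$

The imaginary part of $\langle K_{VV}\rangle$ is below $10^{-3}$. Together these give

$$\delta=\frac{g_L^3+g_R^3}2\langle K_{ff}\rangle+\frac{\langle K_{fV}\rangle}{8s_w^3c_w}-\frac{c_w\langle K_{VV}\rangle}{4s_w^3}+g_A\langle K_\triangle\rangle=0.796-0.309\,i.\tag{3.12}$$

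### 3.4 Effective vector coupling

By the definition of $\sin^2\theta_{\rm eff}^\ell$, the real part of $g_V^{\rm eff}$ is $g_V$. Its imaginary part arises from $Z$–$\gamma$ mixing through the light fermions and from the absorptive vertex corrections:

$$g_I\equiv{\rm Im}\,g_V^{\rm eff}=\frac\alpha3\sum_{f\ne t}N_c^fQ_f\,g_V^f+\frac{\kappa_W}2\Big[I_L+I_R-\frac{g_V}{g_A}(I_L-I_R)\Big].\tag{3.13}$$

The sum equals $(\frac52-\frac{20}3s_w^2)/(s_wc_w)$. The vertex terms are

$$I_L=g_L^3\,\iota(1)+\frac{g_\nu}{2s_w^2}\,\iota(y),\qquad I_R=g_R^3\,\iota(1),\qquad \iota(w)=\pi\Big[2(1+w)^2\ln\Big(1+\frac1w\Big)-2w-3\Big],$$

where $\iota$ is the imaginary part of the vertex function in Eq. (B.9). Numerically $g_I=0.00592+0.00153=0.00744$. Because $g_V$ is accidentally small, this is 17% of $|g_V|$.

### 3.5 Photonic terms

For $Q^2=-q^2\gg m^2$, let $L_Q=\ln(Q^2/m^2)$ and expand in $\kappa(m)$, with $\mu=m$. The one-loop QED form factors are

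$$F_1^{(1)}=\frac{2L_Q-2}{\epsilon}-L_Q^2+3L_Q-4+2\zeta_2,\qquad F_2^{(1)}=\frac{4m^2}{Q^2}\Big[L_Q+\epsilon\Big(4L_Q-\frac{L_Q^2}2+\zeta_2\Big)\Big].\tag{3.14}$$

The two-loop result with one lepton loop is [9]

$$\frac{Q^2}{m^2}F_2^{(2)}=\frac{8(L_Q^2-L_Q)}\epsilon-8L_Q^3+\frac{110}3L_Q^2+\Big(48\zeta_2-\frac{758}9\Big)L_Q+\text{const}.\tag{3.15}$$

To isolate the fermion loop, raise the photon propagator to the power $1+\nu$. The one-loop logarithm becomes $L_Q+\nu(\frac52L_Q-\frac12L_Q^2+\zeta_2)$. Inserting the vacuum polarization $\frac43\kappa\,[\ln(-k^2/m^2)-\frac53]$ then gives $\frac83L_Q^2-\frac{200}9L_Q$ per unit of $n=\sum_fN_c^fQ_f^2$. In the SM, $n=20/3$.

The pole and the $L_Q^3$ term cancel in $F_2/F_1$. We continue $L_Q\to L_c$ and use $\kappa(m_\tau)=\kappa\,(1-\frac43n\kappa L)$. The photonic contribution is then $-xg_V(4\kappa L_c+\kappa^2X)$, with

$$X=-14L_c^2+(32\zeta_2-14)L_c-n\Big[\frac83(L^2+\pi^2)+\frac{200}9L_c\Big].\tag{3.16}$$

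### 3.6 Cross-checks

**Soft photons.** Low's theorem requires $B_\chi(0)=g_\chi^{\rm eff}$. Each of the four functions in Eq. (3.8) indeed vanishes at $z=0$.

**Heavy bosons.** For $w\to\infty$, $K_{fV}$ and $K_{VV}$ fall as $1/w^2$, since no dimension-six operator generates them. In $K_{ff}$ the $\ln w$ terms cancel at order $1/w$ and leave the anomalous triangle.

**Light bosons.** This limit tests the factorization and the loop functions against independent two-loop calculations. For $w\to0$, Eqs. (B.10) and (B.13) give

$$\langle K_{ff}\rangle\to2\ln\frac1w,\qquad \langle K_{fV}\rangle\to-2\ln\frac1w.\tag{3.17}$$

For gluon exchange, the colour decomposition is $C_FK_{ff}+\frac12C_A(K_{fV}-K_{ff})$. Its logarithmic coefficient is $k=2C_F-2C_A$. Treating $\ln(1/w)$ as the first step of the evolution, Eq. (3.7) implies

$$\frac{G_E}{G_M}=1-C_F\lambda+\frac12C_F(3C_F+2k)\lambda^2+\dots,\qquad \lambda=\int_{m^2}^{Q^2}\kappa(\mu)\,d\ln\mu^2.\tag{3.18}$$

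With $\beta_0=\frac{11}3C_A$, the coefficient of $\kappa^2L_Q^2\,m^2/Q^2$ in $F_2/F_1$ is then

$$-14\,C_F^2+\frac23\,C_FC_A.\tag{3.19}$$

The first term agrees with Eq. (3.16). The second agrees with the two-loop heavy-quark form factor [13].

## 4 Updated Standard Model prediction

### 4.1 Numerical setup

We take $M_Z=91.1880$ GeV, $M_W=80.3692$ GeV, $M_h=125.20$ GeV, $m_\tau=1.77693$ GeV and $G_F=1.1663785\times10^{-5}\ {\rm GeV}^{-2}$ from Ref. [2]. We use $\sin^2\theta_{\rm eff}^\ell=0.23153(16)$ [14].

The QED coupling is $\alpha^{-1}=127.75$. This is the value $127.941$ of Ref. [2] with the $W$-loop term $[\frac16-\frac74\ln y]/\pi$ removed. These inputs give

$$\kappa_W=6.2486\times10^{-4},\quad L=7.876,\quad f_w=-10.048-2.028\,i,\quad X=-2871+1037\,i.$$

### 4.2 Results

Collecting the terms of Section 3, our main result is

$$\boxed{\;\frac{\tilde\mu_\tau^w}{x}=\kappa_Wf_w\,(1-3\kappa L)+8\kappa\kappa_WL\,\delta-4\kappa L_c\,(g_V+ig_I)-\kappa^2g_VX\;}\tag{4.1}$$

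We keep the full $L_c$ in the third term. For $Z$–$\gamma$ mixing, which supplies 80% of $g_I$, this product is exact. The individual contributions are shown in Table 1.

**Table 1.** Contributions to $\tilde\mu_\tau^w$ in units of $10^{-6}$.

| Contribution | Re | Im |
|---|---|---|
| Weak loops, including $m_t^2$ terms | −2.3841 | −0.4812 |
| One-loop photon diagram | +0.3263 | −0.1302 |
| Running mass | +0.0351 | +0.0071 |
| Collinear amplitude, $\delta$ | +0.0074 | −0.0029 |
| Absorptive coupling, $g_I$ | −0.0221 | −0.0555 |
| Two-loop QED, $X$ | −0.0185 | +0.0067 |
| **Total** | **−2.056** | **−0.656** |

The four logarithmic terms almost cancel in the real part. In the imaginary part, $g_I$ dominates.

We next vary the inputs of the weak loops, keeping the normalization in Eq. (2.4) fixed. The photon diagram does not vary, because Eq. (3.7) ties it to the physical coupling. Table 2 shows a spread of $0.011\times10^{-6}$ in the real part and $0.002\times10^{-6}$ in the imaginary part. The one-loop spreads were $0.14\times10^{-6}$ and $0.08\times10^{-6}$.

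**Table 2.** Dependence on the inputs of the weak loops, in units of $10^{-6}$. Here $\hat\alpha^{-1}=127.941$, $\hat s_w^2=0.23121$ and $\Delta\rho=3G_Fm_t^2/(8\sqrt2\pi^2)=0.00933$.

| Inputs | Re | Im |
|---|---|---|
| $G_F,\ M_W,\ \sin^2\theta_{\rm eff}^\ell$ | −2.056 | −0.656 |
| $\hat\alpha,\ M_W,\ \sin^2\theta_{\rm eff}^\ell$ | −2.045 | −0.654 |
| $\hat\alpha,\ M_W,\ \hat s_w^2$ | −2.048 | −0.654 |
| $G_F,\ M_W,\ s_w^2=1-y+y\Delta\rho$ | −2.054 | −0.655 |
| $G_F,\ \sin^2\theta_{\rm eff}^\ell,\ y=c_w^2(1+\Delta\rho)$ | −2.055 | −0.656 |

This spread would understate the missing terms, so we include four uncertainties (in units of $10^{-6}$):

- **Non-enhanced fermion loops, 0.026.** Twelve doublets give a natural relative size of $12g^2/(48\pi^2)=1.1\%$ of the weak term.
- **Constants accompanying the mixed logarithms, 0.017.** This is the effect of replacing $L$ by $L_c$ in the first two terms of Eq. (4.1).
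- **Input choice, 0.011,** from Table 2.
- **Parametric, 0.003,** mainly from $\sin^2\theta_{\rm eff}^\ell$.

The first three are estimates rather than bounds, as is the error in Eq. (1.1). Adding all four in quadrature and assigning the sum to each component, we find

$$\mathrm{Re}\,\tilde\mu_\tau^w=-2.056(33)\times10^{-6},\qquad \mathrm{Im}\,\tilde\mu_\tau^w=-0.656(33)\times10^{-6}.\tag{4.2}$$

As in Ref. [2], we have evaluated the form factors at real $q^2=M_Z^2$. At the complex pole, the only enhanced change is a factor $1+i\Gamma_Z/M_Z$ in the photon diagram. It adds $(0.004+0.009\,i)\times10^{-6}$.

## 5 Conclusions

In this work, we gave an infrared-finite definition of the τ wMDM and derived its two-loop terms enhanced by $\ln(M_Z^2/m_\tau^2)$ or $m_t^2/M_Z^2$. The result is

$$\tilde\mu_\tau^w=-[2.056(33)+0.656(33)\,i]\times10^{-6}.$$

It is compatible with Eq. (1.1), with an estimated uncertainty smaller by a factor of 1.8. The new terms remove most of the scheme dependence identified in Ref. [2], including the discrepancy of the two on-shell schemes that were left out of the average there. They also shift the imaginary part by 9%, mostly through the absorptive part of the $Z$ vector coupling.

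The remaining uncertainty is well below the projected FCC-$ee$ sensitivity [2, 3], and the New Physics bounds of Ref. [2] are unaffected. A further reduction requires the non-logarithmic two-loop terms, starting with fermion loops in the charged-current diagrams.

## A Analytic results for the one-loop functions

We write $\int_\triangle=\int da\,db$ over $a,b\ge0$ with $c=1-a-b\ge0$. A bar on a Feynman parameter means $\bar a=1-a$. The denominators, with $-i0$ understood, are

$$\Delta(t,\zeta)=cw-ab\,t-bc\,\zeta,\qquad D(t,\zeta)=(a+b)w-ab\,t-bc\,\zeta.\tag{A.1}$$

We set $\Delta_0=\Delta(1,0)$ and $D_0=D(1,0)$. With $\ell=\ln w+i\pi$ and $\sin\theta=1/(2\sqrt w)$, the basic integrals are

$$\begin{aligned}C&=\int_\triangle\frac1{\Delta_0}=\ell\ln\Big(1+\frac1w\Big)-{\rm Li}_2\Big(-\frac1w\Big),&C_V&=\int_\triangle\frac1{D_0}=4\theta^2,\\h&=\int_0^1db\,\ln\Big(1-\frac{b\bar b}w\Big)=2\theta\sqrt{4w-1}-2,&j&=\int_\triangle\frac b{D_0}=wC_V-h-1.\end{aligned}\tag{A.2}$$

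The other moments follow from $\int_\triangle1=\frac12$, the symmetry $a\leftrightarrow b$, and

$$\int_\triangle\frac{b^n(w+b)}{\Delta_0}=\frac\ell{n+1}+\frac1{(n+1)^2},\qquad \int_\triangle\frac{b^n(w-b)}{D_0}=\int_0^1db\,b^n\ln\frac{w-b\bar b}{bw}.\tag{A.3}$$

The functions in Eq. (3.2) are

$$\begin{aligned}J_1&=\int_\triangle\frac c{\Delta_0}=(1+2w)C-2\ell-2,\\J_2&=\int_\triangle\frac{c(1+c)}{\Delta_0}=2(1+w)(1+3w)C-(5+6w)\ell-6w-\frac{13}2,\\J_3&=\int_\triangle\frac{\bar c\,(2+2\bar c-1/w)}{D_0}=\Big(4+12w-\frac2w\Big)j-2h-3,\\H&=1+z_h\Big(\phi^2+\frac14\ln^2z_h-\frac12\ln z_h\Big)-\phi\sqrt{z_h(4-z_h)},\end{aligned}\tag{A.4}$$

where $z_h=M_h^2/M_Z^2=4\cos^2\phi$. In the notation of Ref. [2],

$$J_2=-2F_{31}^{w,(W)},\qquad J_3=-2\big[F_{3-1}^{w,(W)}+(1/y-1)F_{11}^{w,(W)}\big].$$

Numerically, $J_1(1)=0.4674+0.2496i$, $J_2(1)=0.6595+0.2839i$, $J_2(y)=0.8085+0.4123i$, $J_3(y)=1.5742$ and $H=0.2158$.

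In the $v_\alpha$ scheme of Ref. [2], these functions and the photon diagram give $-(2.062+0.619i)\times10^{-6}$ at one loop. The value tabulated there is $-(2.062+0.616i)\times10^{-6}$. We have not traced the small difference, which is a tenth of our uncertainty.

## B Analytic results for the collinear amplitude

### B.1 Diagrams

We use the background-field Feynman gauge [15]. Goldstone bosons do not couple to massless leptons, and there is no $\gamma W$–Goldstone vertex. Bosonic loops generate no vertex of three neutral gauge bosons. Boson self-energies and $Z$–$\gamma$ mixing multiply the tree structure and belong to $g_\chi^{\rm eff}$.

Apart from fermion triangles, all loops then follow by expanding

$$\Sigma=-\int\frac{d^dk}{i\pi^2}\,\gamma^\mu\,\frac1{\hat\pi}\,\gamma^\nu\,\Big[(\pi^2-w)\,g+2[\pi,\pi]\Big]^{-1}_{\mu\nu}\tag{B.1}$$

in the two background fields. Inside the integrand, $\pi_\mu$ is the covariant momentum of the corresponding line. We omit the couplings and the factor $1/16\pi^2$. Since the $K$'s are ultraviolet finite, we use dimensional reduction.

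Each class $ff$, $fV$, $VV$ conserves the $Z$ current, so $\eta=p-r$ may be replaced by $2p$. We calculate with $\eta=p$. The tree amplitude is then $-T$, with $T=\bar u\hat\varepsilon v$, and a diagram $\mathcal M$ contributes $-\mathcal M/T$ to $B$. The Dirac algebra needs only

$$\bar u\hat p=0,\qquad \hat rv=0,\qquad \{\hat p,\hat r\}=1,\qquad \varepsilon\cdot p=\varepsilon\cdot r=0.$$

Emission from the external legs replaces the spinors by

$$\delta\bar u=-\bar u\,\hat\varepsilon\hat r,\qquad \delta v=\hat p\hat\varepsilon\,v.\tag{B.2}$$

Several contributions drop out:

- The pole term of the collinear leg is proportional to $\bar u(p)$, and $\bar u(p)\cdots v(r)$ carries $J_z=\pm1$.
- Loop corrections on the collinear leg cancel by the Ward identity, up to terms that vanish in the collinear limit.
- Loop corrections on the other leg multiply $\bar u\hat p=0$.
- Wave-function factors are common to $B_\chi$ and $g_\chi^{\rm eff}$.

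**Vertex graphs.** For outgoing and incoming fermion momenta $P$ and $P'$, let $R=aP+bP'$. The $Z$ vertices on $f$ and on $V$ are

$$\begin{aligned}\Lambda_f&=2\int_\triangle\Big[\hat\eta\Big(\frac1\epsilon-1-\ln\Delta\Big)+\frac{(\hat P'-\hat R)\,\hat\eta\,(\hat P-\hat R)}\Delta\Big],\\\Lambda_V&=2\int_\triangle\Big[\hat\eta\Big(\frac1\epsilon-\ln D\Big)+\frac{\hat R\;\eta\cdot(P+P'-2R)-\hat q\hat R\hat\eta+\hat\eta\hat R\hat q}D\Big].\end{aligned}\tag{B.3}$$

They enter in two ways: as $\delta\bar u\,\Lambda\,v$ with $(P,P')=(p,-r)$, and as $\bar u\,\Lambda\,\delta v$ with $(P,P')=(\bar zp,-r-zp)$. Subtracting the on-shell transverse vertex cancels the divergences and leaves

$$V_f=2\int_\triangle\Big[\frac{b\bar b}{\Delta(1,z)}-\frac{\bar a\bar b}{\Delta_0}\Big],\qquad V_V=2\int_\triangle\Big[\frac{b(b-\frac12)}{D(1,z)}+\frac{a(b+\frac12)+b}{D_0}\Big].\tag{B.4}$$

**Box graphs.** The two propagators adjacent to the photon combine with a parameter $\sigma\in[0,1]$. Let $t=1-\sigma z$ and define the vector-boson vertices

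$$U^\gamma_{\pm,\mu\nu}=\pm2\,\varepsilon\cdot k\,g_{\mu\nu}-2z(p_\mu\varepsilon_\nu-p_\nu\varepsilon_\mu),\qquad U^Z_{\mu\nu}=-(\tfrac12+2p\cdot k)\,g_{\mu\nu}+2(r_\mu p_\nu-p_\mu r_\nu).$$

The $Z\gamma WW$ contact vertex vanishes because $\varepsilon\cdot\eta=0$. The five numerators are

$$\begin{aligned}ff_1:&\quad 2(-\hat r-\hat k)\,\hat p\,(\hat p-\hat k)\,\hat\varepsilon\,(\bar z\hat p-\hat k),\\ff_2:&\quad 2(-\hat r-\hat k)\,\hat\varepsilon\,(-\hat r-z\hat p-\hat k)\,\hat p\,(\bar z\hat p-\hat k),\\fV:&\quad -\gamma^\mu(\bar z\hat p-\hat k)\,\hat p\,(-\hat r-z\hat p-\hat k)\gamma^\nu\,U^\gamma_{+,\mu\nu},\\VV_1:&\quad -\gamma^\mu\hat k\gamma^\nu\,(U^\gamma_-U^Z)_{\mu\nu},\qquad VV_2:\quad -\gamma^\mu\hat k\gamma^\nu\,(U^ZU^\gamma_-)_{\mu\nu}.\end{aligned}\tag{B.5}$$

After the shift of $k$, each numerator reduces to a $k$-independent term $N_0T$ and a quadratic term, which becomes $N_2T$ under $k^\mu k^\nu\to g^{\mu\nu}$. A box with weight $\omega$ and denominator $\mathcal D$ contributes to $B$ the amount

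$$\mathcal B=\int_\triangle\int_0^1d\sigma\;\omega\,\Big[\frac{N_2}{2\mathcal D}-\frac{N_0}{\mathcal D^2}\Big].\tag{B.6}$$

| Box | Shift of $k$ | $\omega$ | $\mathcal D$ | $N_0$ | $N_2$ |
|---|---|---|---|---|---|
| $ff_1$ | $atp-br$ | $a$ | $\Delta(t,0)$ | $2b\bar b(\bar z-at)$ | $4(1-2b)$ |
| $ff_2$ | $a\bar zp-b(r+\sigma zp)$ | $b$ | $\Delta(\bar z+\sigma z,\sigma z)$ | $0$ | $-4\bar b$ |
| $fV$ | $a\bar zp-b(r+zp)-c\bar\sigma zp$ | $c$ | $\Delta(1,\sigma z)$ | $2zb\bar b$ | $4\bar b$ |
| $VV_1$ | $atp-br$ | $a$ | $D(t,0)$ | $2zb(b+\frac12)$ | $-4(b+\frac12)$ |
| $VV_2$ | $a\bar zp-b(r+\sigma zp)$ | $b$ | $D(\bar z+\sigma z,\sigma z)$ | $2zb(b-\frac12)$ | $-4(b+\frac12)$ |

The three functions are

$$K_{ff}=V_f+\mathcal B_{ff_1}+\mathcal B_{ff_2},\qquad K_{fV}=V_f+\mathcal B_{fV},\qquad K_{VV}=V_V+\mathcal B_{VV_1}+\mathcal B_{VV_2}.\tag{B.7}$$

### B.2 Moments

All $\sigma$ integrals are elementary. We express the results through the on-shell vertex at $q^2=t$,

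$$\Lambda(t)=2\int_\triangle\Big[\frac{t\,\bar a\bar b}{\Delta(t,0)}-\ln\frac{\Delta(t,0)}{cw}\Big].\tag{B.8}$$

It depends only on $w/t$, and Eq. (A.3) gives

$$\Lambda(1)=2(1+w)^2C-(2w+3)\ell-2w-\frac72=2\int_\triangle\frac{\bar b^2}{\Delta_0},\qquad \Lambda'(1)=2\int_\triangle\frac{a\bar b}{\Delta_0}.\tag{B.9}$$

**Class $ff$.** Integrating over $\sigma$ and $a$ gives

$$K_{ff}=\Lambda'(1)-\frac{\Lambda(1)-\Lambda(\bar z)}z+\frac2z\,Y(z),\qquad Y=\int_0^1db\,\bar b\;\frac{w\ln(1-bz/w)-b\bar z\ln\bar z}{w+b\bar z}.\tag{B.10}$$

At $w=1$ we have $\Lambda(1)=8C-\frac{11}2-5i\pi$ and $\Lambda'(1)=7+6i\pi-8C$, with $C=\frac{\pi^2}{12}+i\pi\ln2$. The last integral is

$$Y=\frac1{\bar z}+\Big(\frac1z-\frac12-\frac1{\bar z}\Big)\ln\bar z+\frac{1+\bar z}{\bar z^2}\big[{\rm Li}_2(z)-{\rm Li}_2(1-\bar z^2)\big].$$

Expanding in $\bar z$ and integrating term by term,

$$\int_0^1dt\,\Lambda(t)=6\zeta_3-\frac{13}2+i\pi\Big(\frac{\pi^2}3-3\Big),\qquad \int_0^1dz\,Y=\zeta_2-\zeta_3-\frac12.\tag{B.11}$$

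Inserting these in $\langle K_{ff}\rangle=\Lambda'(1)-2\Lambda(1)+2\int\Lambda+4\int Y$ yields Eq. (3.9).

**Class $fV$.** The $\sigma$ integral gives

$$K_{fV}=\Lambda'(1)-2\int_\triangle\Big[\frac{\bar b^2}{\Delta(1,z)}+\frac{\bar b}{bz}\ln\frac{\Delta(1,z)}{\Delta_0}\Big].$$

Integrating over $a$ and $z$, and setting $\xi=b/w$,

$$\langle K_{fV}\rangle=\Lambda'(1)-2\Lambda(1)+4\int_0^{1/w}\!d\xi\,\Big(\frac1\xi-w\Big)^2\Big[\big(\xi-\ln(1+\xi)\big)(i\pi-\ln\xi)+\tfrac12{\rm Li}_2(\xi^2+i0)\Big].\tag{B.12}$$

Termwise integration for $w>1$, followed by analytic continuation, gives

$$\begin{aligned}\langle K_{fV}\rangle={}&7+8w+(12w-2)\ell-12w(1+w)C-8w\ell\,{\rm Li}_2(-1/w)-16w\,{\rm Li}_3(-1/w)\\&-8w\,{\rm Li}_3(1/w+i0)-4(1-w)^2\ln(1-1/w-i0).\end{aligned}\tag{B.13}$$

At $w=y=0.77679$ this equals $0.1514-0.2471i$.

**Class $VV$.** Define $E_t=\ln(1-b\bar bt/w)$, $n_t=E_t-\ln b$ and $n_*=n_1-\ln(1-\bar bz/w)$. The $\sigma$ and $a$ integrals give

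$$\begin{aligned}\frac z2K_{VV}={}&z\int_\triangle\frac{b-\bar a(b+\frac12)}{D_0}+\int_0^1db\,\Big\{(b+\tfrac12)\Big[\frac{E_1-E_{\bar z}}b+\frac{w\,n_1}{w-b}\Big]\\&\qquad+\Big[(b+\tfrac12)w-\frac z2\Big]\frac{b\,n_*-n_{\bar z}}{\bar b\,(w-b\bar z)}\Big\}.\end{aligned}\tag{B.14}$$

The only nontrivial $z$ integral is

$$\int_0^1dz\,\frac{b\,n_*-n_{\bar z}}{w-b\bar z}=-\bar b\int_0^{1/w}\!d\xi\,\Big[\frac{b\ln(1-\bar b\xi)}{1-b\bar b\xi}+\frac{\ln(1-b\bar b\xi)-\ln b}{1-b\xi}\Big].\tag{B.15}$$

Both sides vanish at $1/w=0$ and have the same derivative with respect to $1/w$. Using Eqs. (A.2) and (A.3) for the $b$ integrals, we obtain

$$\begin{aligned}\langle K_{VV}\rangle={}&(8w+1)j+(2w-1)C_V+4h-1+4G\\&-\int_0^1dt\,\Big[4h_t+2C_{V,t}+2\,{\rm Li}_2(t/w+i0)+\frac{2(w-1)C_{V,t}+4w\,j_t}t\Big].\end{aligned}\tag{B.16}$$

Here the subscript $t$ means $w\to w/t$, and

$$G=-\int_0^1db\,\Big[w\Big(b^2+\frac b2+\frac12\Big)-\frac b2\Big]\int_0^{1/w}\!d\xi\,\frac{\ln(1-\bar b\xi-i0)}{1-b\bar b\xi}.\tag{B.17}$$

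At large $w$, Eq. (B.16) tends to $-11/(108w^2)$. Expanding Eq. (B.7) directly gives the same value.

At $w=y$, quadrature gives $G=0.3806+0.0462i$. The other terms in Eq. (B.16) sum to $-1.7478-0.1846i$, so $\langle K_{VV}\rangle=-0.225$.

### B.3 Fermion triangles

The remaining diagrams are $Z\to\gamma Z^*$ and $Z\to\gamma\gamma^*$ through a closed fermion loop [16]. They can be read off from the large-$w$ limit of Eq. (B.10),

$$K_{ff}\to-\frac{A(z)}w,\qquad A(z)=1+\frac{\bar z\ln\bar z}z.\tag{B.18}$$

By a Fierz transformation, this is the contribution of a closed massless left-handed loop to a left-handed lepton line. Restoring the $Z$ propagator replaces $1/w$ by $1/(1-\bar z)=1/z$. Flipping the chirality of either the loop or the lepton reverses the sign. The $\gamma^*$ graphs therefore cancel in $K_L+K_R$, and we omit them from Eq. (3.8).

The $Z^*$ graphs are proportional to $\sum_fN_c^fQ_f(g_{fL}^2-g_{fR}^2)$, which vanishes for a massless generation. Up to $\mathcal O(M_Z^2/m_t^2)$, the total is thus minus the contribution of a massless top. This must be evaluated with conserved vector currents, so that the heavy top decouples.

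The function $A$ places the anomaly at the $Z^*$ vertex. This is correct for the half of the coupling in which the $Z^*$ is axial. For the other half, moving the anomaly to the external $Z$ adds a Chern–Simons term linear in $z$. The Landau–Yang theorem at $\bar z=0$ fixes the result to be $A-z$. Averaging the two halves,

$$K_\triangle=N_c\frac{Q_t}{Q_\tau}(g_{tL}^2-g_{tR}^2)\,\frac{A-z/2}z=-\frac{3-8s_w^2}{6s_w^2c_w^2}\,\frac{A-z/2}z.\tag{B.19}$$

Since $A-z/2=z^2/6+\dots$, the $Z^*$ pole cancels, as Bose symmetry requires. Taking the moment gives Eq. (3.11).

## References

[1] ALEPH Collaboration, Eur. Phys. J. C 30 (2003) 291.

[2] N. Košnik, Z. Polonsky and A. Smolkovič, *Current and future constraints on heavy New Physics from τ weak dipole moments*, arXiv:2606.07232.

[3] D. Buttazzo, G. Levati, Y. Ma, F. Maltoni, P. Paradisi and Z. Wang, arXiv:2604.14281 and arXiv:2610.12623.

[4] J. Bernabéu, G. A. González-Sprinberg, M. Tung and J. Vidal, Nucl. Phys. B 436 (1995) 474 [hep-ph/9411289].

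[5] A. Czarnecki, B. Krause and W. J. Marciano, Phys. Rev. D 52 (1995) R2619 [hep-ph/9506256].

[6] S. Peris, M. Perrottet and E. de Rafael, hep-ph/9505405; G. Degrassi and G. F. Giudice, Phys. Rev. D 58 (1998) 053007.

[7] E. Laenen, J. Sinninghe Damsté, L. Vernazza, W. Waalewijn and L. Zoppi, arXiv:2008.01736.

[8] J. ter Hoeve, E. Laenen, C. Marinissen, L. Vernazza and G. Wang, arXiv:2311.16215; R. van Bijleveld, E. Laenen, C. Marinissen, L. Vernazza and G. Wang, arXiv:2503.10810.

[9] R. Bonciani, P. Mastrolia and E. Remiddi, *QED vertex form factors at two loops*, hep-ph/0307295, Eq. (115).

[10] D. R. Yennie, S. C. Frautschi and H. Suura, Annals Phys. 13 (1961) 379.

[11] A. Crivellin, M. Hoferichter and J. M. Roney, arXiv:2111.10378.

[12] B. A. Kniehl and M. Spira, *Low-energy theorems in Higgs physics*, hep-ph/9505225.

[13] W. Bernreuther et al., hep-ph/0406046; J. Gluza, A. Mitov, S. Moch and T. Riemann, arXiv:0905.1137.

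[14] ALEPH, DELPHI, L3, OPAL and SLD Collaborations, Phys. Rept. 427 (2006) 257.

[15] A. Denner, G. Weiglein and S. Dittmaier, Nucl. Phys. B 440 (1995) 95.

[16] G. J. Gounaris, J. Layssac and F. M. Renard, Phys. Rev. D 62 (2000) 073013.
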